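\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\RPP}{\operatorname{RPP}}
\newcommand{\DRPP}{\operatorname{DRPP}}
\newcommand{\Kol}{\operatorname{Kol}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\mathbf{r}}

\title{Renewal approximation of returns at all points\\ of recurrent countable Markov shifts}
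\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the successive visits to shrinking cylinders in a countable Markov shift with a recurrent Walters potential. In the null-recurrent case, their behavior at every point was known when the normalizing sequence is regularly varying of positive index. We remove this hypothesis. Whatever the tails of the excursions, the hitting and return processes are close in Kolmogorov distance to explicit renewal processes, uniformly over the cylinders with a given first letter. For Markov measures the error is at most a constant times the square root of the measure of the cylinder, and this order is attained. We deduce a necessary and sufficient condition for convergence at any point under any linear scaling, the list of all limits at non-periodic points, and the limit theorem for slowly varying normalizing sequences. For non-lattice potentials, regular variation turns out to be necessary for convergence at all points under linear scalings. For two-sided cylinders no exceptional points exist: the dichotomy between periodic and non-periodic points always holds.
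\end{abstract}

\noindent\textbf{Keywords:} infinite ergodic theory, rare events, countable Markov shifts, renewal processes, subordinators, Kolmogorov distance

{\small\tableofcontents}

\section{Introduction}

\subsection{Context}

\paragraph{Returns to rare events.}
Let $T$ preserve a measure $\mu$, and let $r_B=r_B^{(1)}<r_B^{(2)}<\cdots$ be the positive times at which an orbit visits a small set $B$. If $\mu$ is a probability with good mixing properties, these times, multiplied by $\mu(B)$, are close to a Poisson process. Clusters appear around periodic points. For $\psi$-mixing processes, approximations of this kind are available for all cylinders, with error terms \cite{Aba04,KR14}.

When $\mu$ is infinite, the limit depends on the long excursions away from sets of finite measure. First hitting and return times were studied in \cite{Zwe08,PS10,PSZ17,RZ20}, and the whole sequence of visits in \cite{PS24,BT24}. In all these works the limit theorems concern systems whose normalizing sequence $(a_n)$ is regularly varying, of some index $\alpha\in[0,1]$. For $\alpha>0$ the central limit object is the fractional Poisson process. For $\alpha=0$ a nonlinear change of time is needed, and the typical law of the first hit has distribution function $y/(1+y)$ \cite{PS10,RZ20}.

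\paragraph{Countable Markov shifts.}
The closest earlier work is that of Bansard-Tresse \cite{BT25}, who treats the cylinders $B_n=[x_0^{n-1}]$ at \emph{every} point $x$ of a countable Markov shift (CMS) with a Walters potential. In the null-recurrent case he assumes $(a_n)\in\RV(\alpha)$ with $0<\alpha\le1$, and proves the following \cite[Theorems 4.1--4.3]{BT25}. The limit is fractional Poisson if $x$ is non-periodic and contains some letter infinitely often. It is compound fractional Poisson if $x$ is periodic. At the other points, convergence is equivalent to the convergence of a delay, namely the length of the excursion that a visit to $B_n$ forces. He also determines the possible laws of this delay, and shows that it can produce new limits or prevent convergence.

Regular variation enters these proofs twice. It provides the time scale, and it gives the integral equation between limiting hitting and return laws \cite{RZ20,BT24} from which the limit is identified. A general null-recurrent potential comes with neither.

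\subsection{Contributions}

We compare the visits to $B$ with a renewal process that depends on $B$, in a distance that requires no time scale. This gives an all-point theorem for every recurrent Walters potential.
\begin{itemize}
\item The main result, Theorem \ref{thm:main}, is a non-asymptotic bound for this comparison. It assumes only bounded distortion. For Markov measures the bound is $O(\sqrt{\mu(B)})$, and this is the true order of the error in the worst case (Proposition \ref{prop:sharp}).
\item At every point and for every linear scaling, we give a necessary and sufficient condition for convergence (Theorem \ref{thm:linear}). It contains the three theorems of \cite{BT25} recalled above.
\item We treat the missing index $\alpha=0$, at every point and for the whole process (Theorem \ref{thm:zero}).
\item For non-lattice potentials, convergence at all periodic points forces regular variation (Theorem \ref{thm:converse}). For lattice potentials it does not (Proposition \ref{prop:lattice}).
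\item We list the limits at non-periodic points, and build one Markov chain in which all of them occur (Theorem \ref{thm:laws}).
\item For two-sided cylinders the delay always disappears (Theorem \ref{thm:two}). Under the hypotheses of \cite{BT25}, the limit is then fractional Poisson at every non-periodic point.
\end{itemize}

Geometric sums are the classical model for rare events in regenerative processes \cite{Kal97}. The role of the delay was found in \cite{BT24,BT25}, and separating the last visit of a cluster from the others is standard, see \cite{FFT13}. Our starting point is the stationarity relation between hitting and return times, as in \cite{HSV99,HLV05,RZ20}. The difference is that we do not pass to the limit in it. We use it once to obtain an anti-concentration bound at all scales, and a second time to obtain an approximate renewal equation, which we solve by contraction.

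\paragraph{Organization of the paper.}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} states the approximation theorem, and Section \ref{sec:conv} the convergence criteria. Section \ref{sec:laws} describes the limits. Section \ref{sec:all} gives two settings with convergence at every point. All proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Shifts and distortion.}
Let $V$ be the at most countable vertex set of a strongly connected directed graph that is not a single cycle. Let $\Omega$ be the set of its one-sided infinite paths, and $T$ the shift. We write $x_i^j=x_i\cdots x_j$, $|w|$ for the length of a word $w$, and $[w]$ for its cylinder. Throughout, $\mu$ is a conservative ergodic invariant measure, finite and positive on non-empty cylinders, and $\mu_A=\mu(\cdot\cap A)/\mu(A)$.

\begin{defn}[Distortion]
Let $\omega_n\in[0,\infty]$ be the least number such that
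\begin{equation}\label{eq:dist}
e^{-\omega_n}\mu[uw]\,\mu_{[w]}(A)\le\mu\big([uw]\cap T^{-|u|}A\big)\le e^{\omega_n}\mu[uw]\,\mu_{[w]}(A)
\end{equation}
for all admissible words $uw$ with $|w|=n$ and all Borel sets $A\subset[w]$. We say that $\mu$ has \emph{bounded distortion} if $\omega_1<\infty$.
\end{defn}

Taking quotients in \eqref{eq:dist} gives $\omega_n\le2\omega_1$. Markov measures have $\omega_1=0$.

\paragraph{Potentials.}
Let $S_n\phi$ denote Birkhoff sums, and $\operatorname{var}_n$ the largest oscillation on a cylinder of length $n$. A potential $\phi$ is \emph{Walters} if $W_k(\phi)=\sup_n\operatorname{var}_{n+k}S_n\phi$ is finite for all $k\ge1$ and tends to $0$. By a \emph{recurrent potential} we mean a Walters potential on a topologically mixing shift, with finite Gurevich pressure $P_G(\phi)$, which is positive or null recurrent.

Sarig's Ruelle--Perron--Frobenius theorem \cite{Sar01,Sar15}, in the form stated in \cite[Section 2]{BT25}, associates to such a potential a measure $\mu$ as above. It is infinite exactly in the null-recurrent case. Its transfer operator is $f\mapsto\sum_{Ty=\cdot}e^{\phi_*(y)}f(y)$, where $\phi_*$ is Walters and differs from $\phi-P_G(\phi)$ by a continuous coboundary. The middle term of \eqref{eq:dist} is then $\int_Ae^{S_{|u|}\phi_*(uy)}\,\dd\mu(y)$, so $\omega_n\le W_n(\phi_*)\to0$.

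\paragraph{Excursions.}
Fix a letter $v$. Put $P=\mu_{[v]}$ and $R=r_v:=r_{[v]}$, and let $F=T^R$ be the first return map on $[v]$. Expectation under $P$ is written $E$. Almost every point of $[v]$ is a concatenation of \emph{excursions} $\xi_0,\xi_1,\dots$, that is, words which begin with $v$ and contain no other $v$. Set
\[
R_j=|\xi_j|=R\circ F^j,\qquad\Sigma_k=R_0+\dots+R_{k-1},\qquad\FF_k=\sigma(\xi_0,\dots,\xi_{k-1}).
\]
The mixing coefficients of the excursions are
\[
\psi(g)=\sup\bigg|\frac{P(A\cap F^{-(k+g)}A')}{P(A)P(A')}-1\bigg|,
\]
where $k\ge1$, and $A\in\FF_k$ and $A'\subset[v]$ have positive measure. Bounded distortion implies $\psi(g)\to0$ (Lemma \ref{lem:basic}), and $\psi=0$ for Markov measures. The lengths of the excursions will enter through
\[
\Psi_v(s)=\int_{[v]}(1-e^{-sr_v})\,\dd\mu,\qquad s\ge0 .
\]

\paragraph{The normalizing sequence.}
For a null-recurrent potential, every $[v]$ is a Darling--Kac set \cite[Theorem 2.2]{BT25}. The normalizing sequence $a_n\sim\mu[v]^{-2}\sum_{k<n}\mu([v]\cap T^{-k}[v])$ does not depend on $v$ up to equivalence. We take $a_n=a(n)$ for an increasing homeomorphism $a$ of $\RR_+$. The asymptotic renewal equation \cite[Proposition 3.8.6]{Aar97} states that $\Psi_v(s)\int_0^\infty e^{-st}\,\dd a(t)\to1$ as $s\to0$. In particular,
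\begin{equation}\label{eq:uv}
\Psi_u(s)\sim\Psi_v(s)\quad\text{as }s\to0,\text{ for all }u,v\in V.
\end{equation}
By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}, $(a_n)\in\RV(\alpha)$ if and only if $\Psi_v$ is regularly varying of index $\alpha$ at $0$. In that case
\begin{equation}\label{eq:karamata}
\Psi_v(s)\sim\frac1{\Gamma(1+\alpha)\,a(1/s)} .
\end{equation}

\paragraph{Point processes.}
We identify a point process on $\RR_+$ with the non-decreasing sequence of its atoms, and convergence in law, written $\Rightarrow$, takes place in $\RR_+^{\mathbb N}$. Let $\rr_B=(r_B^{(i)})_{i\ge1}$. Once rescaled, this is the rare event point process (REPP) of $B$. It is the \emph{return} REPP under $\mu_B$, and the \emph{hitting} REPP under a fixed probability $m\ll\mu$.

The delayed renewal process $\DRPP(H,\widetilde H)$ is the sequence of partial sums of independent variables, the first distributed as $H$ and the others as $\widetilde H$. We put $\RPP(\widetilde H)=\DRPP(\widetilde H,\widetilde H)$. The Kolmogorov distance between the laws of two random sequences, up to rank $d$, is
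\[
\Kol_d(U,U')=\sup_{t\in\RR^d}\big|\PP(U_i\le t_i\ \forall i\le d)-\PP(U'_i\le t_i\ \forall i\le d)\big| .
\]
It is unchanged when the same increasing homeomorphism is applied to all terms. For real random variables we write $\Kol$.

\section{Renewal approximation at all points}\label{sec:main}

Let $B=[w]$ be a cylinder of length $n$ with first letter $v$, and let $\ell$ be the number of occurrences of $v$ in $w$. Thus $B$ prescribes $\xi_0,\dots,\xi_{\ell-2}$ and a prefix of $\xi_{\ell-1}$. Define
\[
Q_B=B\cap\{r_B\ge n\},\qquad\theta_B=\mu_B(Q_B),\qquad\tau_B=\max_{0\le j<\ell}R_j\quad\text{on }B.
\]
Returns before time $n$ come from the self-overlaps of $w$. The variable $\tau_B$ is the length of the longest excursion meeting the word. By Lemma \ref{lem:cyl}, the formula
\[
\Lambda_B\{k\}=\mu([v]\cap\{r_v=k\})-\mu(Q_B\cap\{\tau_B=k\}),\qquad k\ge1,
\]
defines a non-negative measure.

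\begin{defn}[Approximating waiting times]\label{def:model}
Let $H_B$ be the value of a compound Poisson process with L\'evy measure $\Lambda_B$ at an independent exponential time of rate $\mu(Q_B)$. Let $W_B$ be independent of $H_B$, with the law of $\tau_B$ under $\mu_{Q_B}$. Let $\widetilde H_B$ have the law
\[
\mu_B(r_B\in\cdot\,,\ r_B<n)+\theta_B\law(W_B+H_B).
\]
\end{defn}

So $H_B$ is a geometric sum of independent excursion lengths, and
\begin{equation}\label{eq:LT}
\EE e^{-sH_B}=\bigg(\frac{\Psi_v(s)}{\theta_B\,\mu(B)}+\EE e^{-sW_B}\bigg)^{-1}.
\end{equation}

\begin{thm}\label{thm:main}
Let $\mu$ have bounded distortion and let $v\in V$. There are $C$ and $n_0$ such that every non-empty cylinder $B\subset[v]$ of length $n\ge n_0$ satisfies $\theta_B\ge1/C$ and, for all integers $d,g\ge1$,
\begin{multline*}
\Kol_d\big(\law_{\mu_{[v]}}\rr_B,\ \DRPP(H_B,\widetilde H_B)\big)+\Kol_d\big(\law_{\mu_B}\rr_B,\ \RPP(\widetilde H_B)\big)\\
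\le Cd\,\Big(\sqrt{g\,\mu(B)}+\psi(g)+(1-\theta_B)\,\omega_n\Big).
\end{multline*}
For a Markov measure, the left-hand side is at most $Cd\sqrt{\mu(B)}$.
\end{thm}

The measure may be finite or infinite, and the law of $r_v$ is arbitrary.

\begin{cor}\label{cor:all}
Let $\mu$ be the measure of a recurrent potential, $m\ll\mu$ a probability, and $d\ge1$. For every $x\in\Omega$, the cylinders $B_n=[x_0^{n-1}]$ satisfy
\[
\Kol_d\big(\law_m\rr_{B_n},\DRPP(H_{B_n},\widetilde H_{B_n})\big)\to0,\qquad
\Kol_d\big(\law_{\mu_{B_n}}\rr_{B_n},\RPP(\widetilde H_{B_n})\big)\to0 .
\]
The convergence is uniform in $x\in[v]$, for each $v$. If $\mu$ only has bounded distortion, both limits still hold at every non-periodic point.
\end{cor}

\begin{prop}\label{prop:sharp}
There are a null-recurrent Markov chain and arbitrarily long cylinders $B\subset[0]$ for which $\Kol(\law_{\mu_B}r_B,\widetilde H_B)\ge\sqrt{\mu(B)}/32$.
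\end{prop}

These results are proved in Appendix \ref{app:main}. Proposition \ref{prop:sharp} concerns the process of Definition \ref{def:model}; it does not rule out a smaller error for a more elaborate approximation.

\section{Conditions of convergence without regular variation}\label{sec:conv}

From now on $\mu$ is the measure of a null-recurrent potential $\phi$. Given $x\in\Omega$, write $B_n=[x_0^{n-1}]$, $\tau_n=\tau_{B_n}$ and $\Psi=\Psi_{x_0}$. The extremal index is $\theta=1$ if $x$ is non-periodic, and
\[
\theta=1-e^{S_p\phi(x)-pP_G(\phi)}
\]
if $x$ has prime period $p$. We say that $x$ \emph{has a recurrent letter} if some letter occurs in it infinitely often.

\begin{thm}\label{thm:linear}
Let $x\in\Omega$ and let $c_n>0$ tend to $0$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $c_nr_{B_n}$ has a finite limit in law under $\mu_{B_n}$, and also under some probability $m\ll\mu$.
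\item There is a finite function $\Phi$ with $\Phi(0+)=0$ such that
\begin{equation}\label{eq:Phi}
\Psi(c_ns)/\mu(B_n)\to\Phi(s)\quad\text{for all }s>0,
\end{equation}
and $c_n\tau_n\Rightarrow W$ under $\mu_{B_n}$ for some finite random variable $W$.
\end{enumerate}
In this case $c_n\rr_{B_n}$ converges to $\DRPP(J,\widetilde J)$ under every probability $m\ll\mu$, and to $\RPP(\widetilde J)$ under $\mu_{B_n}$. Here, with $W$ and $J$ independent,
\begin{equation}\label{eq:J}
\EE e^{-sJ}=\big(\Phi(s)/\theta+\EE e^{-sW}\big)^{-1},\qquad\law\widetilde J=(1-\theta)\delta_0+\theta\law(W+J).
\end{equation}
If $x$ has a recurrent letter, then \eqref{eq:Phi} alone implies (b), with $W=0$, and convergence under $m$ alone implies (a). All of this also holds along any subsequence of $n$.
\end{thm}

\begin{rem}\label{rem:RV}
Suppose $(a_n)\in\RV(\alpha)$ with $\alpha>0$, and take $c_n=1/a^{-1}(1/\mu(B_n))$. By \eqref{eq:karamata}, condition \eqref{eq:Phi} holds with $\Phi(s)=s^\alpha/\Gamma(1+\alpha)$, and we recover \cite[Theorems 4.1--4.3]{BT25}. For $W=0$ and $\theta=1$ the limit is the fractional Poisson process $\operatorname{FPP}_\alpha(\Gamma(1+\alpha))$. For $W=0$ and $\theta<1$ the hitting limit is its compound version $\operatorname{CFPP}_\alpha(\theta\Gamma(1+\alpha),\operatorname{Geo}(\theta))$.
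\end{rem}

Corollary \ref{cor:all} applies equally to nonlinear changes of time. When $\alpha=0$, sums turn into maxima.

\begin{thm}\label{thm:zero}
Assume $(a_n)\in\RV(0)$ and let $x\in\Omega$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\mu(B_n)\,a(r_{B_n})$ converges in law under some probability $m\ll\mu$;
\item $\mu(B_n)\,a(r_{B_n})$ converges in law under $\mu_{B_n}$;
\item $\mu(B_n)\,a(\tau_n)\Rightarrow W$ under $\mu_{B_n}$, for some $W$.
\end{enumerate}
In this case, under every probability $m\ll\mu$,
\[
\big(\mu(B_n)\,a(r_{B_n}^{(i)})\big)_{i\ge1}\Rightarrow\big(\max(J,\widetilde J_2,\dots,\widetilde J_i)\big)_{i\ge1},
\]
where the variables on the right are independent and, for $y>0$,
\[
\PP(J\le y)=\frac{\theta y}{1+\theta y\,\PP(W\le y)},\qquad
\PP(\widetilde J_i\le y)=1-\theta+\theta\,\PP(W\le y)\,\PP(J\le y).
\]
Under $\mu_{B_n}$ the same holds with $\widetilde J_1$ in place of $J$. If $x$ has a recurrent letter, then (c) holds with $W=0$.
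\end{thm}

For $W=0$, the laws of the first terms are those of \cite[Section 8]{RZ20}.

The next theorem is an analogue for rare events of the converse part of the Darling--Kac theorem \cite{DK57}. Call $\phi$ \emph{non-lattice} if the numbers $S_p\phi(x)-pP_G(\phi)$, for $T^px=x$, generate a dense subgroup of $\RR$. Say that $x$ \emph{has a hitting limit} if, for some $c_n>0$ and some probability $m\ll\mu$, the variables $c_nr_{B_n}$ converge in law under $m$ to a finite variable that is not almost surely zero.

\begin{thm}\label{thm:converse}
For a non-lattice null-recurrent potential, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $(a_n)\in\RV(\alpha)$ for some $0<\alpha\le1$;
\item every point with a recurrent letter has a hitting limit;
\item every periodic point has a hitting limit.
\end{enumerate}
\end{thm}

The three theorems are proved in Appendix \ref{app:conv}.

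\section{Possible limit laws}\label{sec:laws}

Under regular variation, the law of $W$ is dominated by a Pareto law \cite[Proposition 5.1]{BT25}. In general it is subject to no constraint. Below, subordinators are not killed and may be identically zero, and $\mathcal E$ is an independent exponential variable of mean $1$.

\begin{thm}\label{thm:laws}
In Theorem \ref{thm:linear}, $J$ always has the law of $\sigma(\mathcal E)$ for some subordinator $\sigma$.

Conversely, there is one null-recurrent Markov chain with the following property. For every subordinator $\sigma$ and every probability $\nu$ on $\RR_+$, there are a non-periodic point $x$ and a sequence $(c_n)$ for which Theorem \ref{thm:linear}(b) holds, with $\law W=\nu$ and $\law J=\law\sigma(\mathcal E)$.
\end{thm}

The construction is in Appendix \ref{app:laws}. It replaces the tower in the examples of \cite[Proposition 5.2]{BT25} by a tree, and separates scales as in Doeblin's universal laws \cite[XVII.9]{Fel71}.

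\section{All-point REPP property}\label{sec:all}

Following \cite{BT25}, a system has the \emph{all-point REPP property} if the hitting and return REPP converge at every point.

\subsection{Two-sided shifts}

Let $\overline\Omega$ be the two-sided shift on the same graph. It carries the natural extension of $\mu$, which we still denote by $\mu$, and which is conservative and ergodic \cite[Section 3.1]{Aar97}. The metric balls around $x\in\overline\Omega$ are the sets $\overline B_n=\{y:\ y_i=x_i\text{ for }|i|\le n\}$. Define $\theta$ as in Section \ref{sec:conv}, periodicity now referring to the two-sided sequence.

\begin{thm}\label{thm:two}
Let $x$ be any point of $\overline\Omega$. Suppose that $c_n\to0$ and that \eqref{eq:Phi} holds for $\overline B_n$, with $\Phi$ finite and $\Phi(0+)=0$. Then the hitting and return processes $c_n\rr_{\overline B_n}$ converge to the limits of Theorem \ref{thm:linear} with $W=0$.

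In particular, if $(a_n)\in\RV(\alpha)$ with $0<\alpha\le1$ and $c_n=1/a^{-1}(1/\mu(\overline B_n))$, the all-point REPP property holds. The hitting limit is $\operatorname{FPP}_\alpha(\Gamma(1+\alpha))$ at every non-periodic point, and $\operatorname{CFPP}_\alpha(\theta\Gamma(1+\alpha),\operatorname{Geo}(\theta))$ at every periodic point.
\end{thm}

For one-sided cylinders this dichotomy already fails on the House of Cards shift \cite[Theorem 6.1]{BT25}. A delay is visible only if a single excursion accounts for the rarity of the target. A two-sided cylinder imposes two nearly independent rare conditions, one on the past and one on the future, so this never happens.

\subsection{A lattice example}

\begin{prop}\label{prop:lattice}
Consider the renewal chain on $\{0,1,2,\dots\}$ which moves from $k\ge1$ to $k-1$, and from $0$ to $4^{j-1}-1$ with probability $2^{-j}$, $j\ge1$. Normalize $\mu[0]=1$. Then $(a_n)$ is not regularly varying. Nevertheless, Theorem \ref{thm:linear}(b) holds at every point, with
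\[
c_n=\mu(B_n)^2,\qquad W=0,\qquad\Phi(s)=\sum_{j\in\mathbb Z}2^{-j}\big(1-e^{-4^{j-1}s}\big).
\]
\end{prop}

This $\Phi$ is the exponent of a semistable subordinator. Occupation times of renewal shifts of this type were studied by Kevei and Terhesiu \cite{KT20}. Both results of this section are proved in Appendix \ref{app:all}.

\appendix

\section{More on excursions and cylinders}

In Appendices A and \ref{app:main}, $\mu$ has bounded distortion, $v$ is fixed, and $K=e^{\omega_1}$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $\mu$ and $v$. We write $p_k=P(R=k)$ and $P_A=P(\cdot\mid A)$.

\begin{lem}\label{lem:basic}
For $A\in\FF_k$ and Borel $A'\subset[v]$,
\begin{equation}\label{eq:QB}
K^{-1}P(A)P(A')\le P(A\cap F^{-k}A')\le KP(A)P(A').
\end{equation}
Moreover $\psi(g)\to0$, and there is $\rho<1$ with the following property. Let $D_0,\dots,D_{k-1}$ be sets of excursions, and let $I$ be a set of at most three indices such that $D_j$ is a singleton for $j\notin I$. Then
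\begin{equation}\label{eq:box}
P(\xi_j\in D_j\ \forall j<k)\le C\rho^k\prod_{j\in I}P(\xi_0\in D_j).
\end{equation}
\end{lem}

\begin{proof}
The atoms of $\FF_k$ are cylinders $[uv]$ on which $F^k=T^{|u|}$, so \eqref{eq:dist} gives \eqref{eq:QB}. If $A'$ is a tail event, then $P(A\cap A')\ge K^{-1}P(A)P(A')$ for all $A\in\bigcup_k\FF_k$, hence for all Borel $A$. Taking for $A$ the complement of $A'$ shows that $F$ is exact, and therefore mixing.

Bradley's theorem \cite[Theorem 1]{Bra83} states the following for a stationary sequence that is mixing in the ergodic-theoretic sense. If the supremum of the ratios in the definition of $\psi(g)$ is finite for some $g$, then it tends to $1$ as $g\to\infty$. If their infimum is positive for some $g$, then it also tends to $1$. Hence $\psi(g)\to0$.

As the graph is not a cycle, there are at least two excursions. So $p_*=\max_uP(\xi_0=u)<1$, and we can fix $g$ with $(1+\psi(g))p_*<1$. Keeping only the conditions with index divisible by $g+1$ proves \eqref{eq:box} for $I=\emptyset$. In general, apply \eqref{eq:QB} before and after each index in $I$. This leaves at most four runs of singletons, of total length at least $k-3$.
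\end{proof}

For $B\in\FF_\ell$ and $0<i<\ell$, let $A_i\in\FF_{\ell+i}$ be the set of points of $B$ whose first return to $B$ under $F$ occurs at time $i$. Put
\[
Q=B\setminus\bigcup_{0<i<\ell}A_i,\qquad\eps=P(B).
\]
If $B$ is a cylinder of length $n$ with $\ell$ occurrences of $v$, then $\Sigma_{\ell-1}<n\le\Sigma_\ell$ on $B$, so $Q=Q_B$.

\begin{lem}\label{lem:cyl}
Let $B\subset[v]$ be a non-empty cylinder of length $n$.
\begin{enumerate}[label=(\roman*)]
\item $\ell\le C\log(2/\eps)$, and $\eps\to0$ as $n\to\infty$, uniformly in $B$.
\item $P(B\cap\{\tau_B=k\})\le p_k$ for all $k\ge1$.
\item $P_B(F^{-i}B)\le C\rho^i$ for $0<i<\ell$.
\item $\theta_B\ge1/C$ for $n$ large enough, uniformly in $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:box}, $\eps\le C\rho^\ell$. Also $\eps\le P(\Sigma_\ell\ge n)$. Hence $\eps\le\max(C\rho^L,P(\Sigma_L\ge n))$ for every $L$.

(ii) The lengths $R_0,\dots,R_{\ell-2}$ are constant on $B$. So $B\cap\{\tau_B=k\}\subset\{R_j=k\}$ for one index $j$, depending only on $k$.

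(iii) The set $B$ lies in a single atom of $\FF_i$. Apply \eqref{eq:QB} and \eqref{eq:box}.

(iv) Let $L=\lceil1/\eps\rceil$ and $M=\sum_{j<L}\one_B\circ F^j$, so that $1\le EM\le2$. By (iii), and since $P_B(F^{-i}B)\le K\eps$ for $i\ge\ell$, we have $EM^2\le C$. Thus $P(M>0)\ge1/C$. The last visit counted by $M$ either occurs at one of the last $\ell$ times or is a visit to $Q$. So $P(M>0)\le\ell\eps+LP(Q)\le\ell\eps+2\theta_B$, and $\ell\eps\to0$ by (i).
\end{proof}

\begin{lem}\label{lem:short}
Let $x\in[v]$ and $B_n=[x_0^{n-1}]$. If $x$ is non-periodic, then $\theta_{B_n}\to1$. If $x$ has prime period $p$ and $\mu$ comes from a recurrent potential, then $\mu_{B_n}(r_{B_n}<n,\ r_{B_n}\ne p)\to0$ and
\[
\lim_n(1-\theta_{B_n})=\lim_n\frac{\mu(B_{n+p})}{\mu(B_n)}=e^{S_p\phi(x)-pP_G(\phi)}.
\]
\end{lem}

\begin{proof}
On $A_i$, the return time to $B_n$ is the $i$-th return time $s_i$ of $x$ to $[v]$. Fix $i$. If $A_i$ is defined and non-empty for infinitely many $n$, then $T^{s_i}x=x$. If $s_i$ is a proper multiple of $p$, then $B_n\cap T^{-s_i}B_n=B_{n+s_i}\subset T^{-p}B_n$, so $A_i$ is empty. By Lemma \ref{lem:cyl}(iii) and dominated convergence, only $s_i=p$ contributes in the limit. For large $n$ we have $B_n\cap\{r_{B_n}=p\}=B_{n+p}$. Finally,
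\[
\frac{\mu(B_{n+p})}{\mu(B_n)}=\int e^{S_p\phi_*(x_0^{p-1}y)}\,\dd\mu_{B_n}(y)\to e^{S_p\phi_*(x)}=e^{S_p\phi(x)-pP_G(\phi)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:recletter}
Let $x\in[v]$ have a recurrent letter and let $\eta>0$. There is $k$ such that, for all large $n$ and all $t\ge0$,
\[
\mu(B_n\cap\{\tau_{B_n}>k+t\})\le\eta\,\mu([v]\cap\{r_v>t\}).
\]
\end{lem}

\begin{proof}
If $v$ occurs infinitely often in $x$, then $\ell\to\infty$. By \eqref{eq:box}, $P(B_n\cap\{\tau_{B_n}>t\})\le C\ell\rho^\ell P(R>t)$, so $k=0$ works.

Otherwise, let $j$ be the last position of $v$ in $x$ and let $u$ be a recurrent letter. Fix $k_1>j$ with $x_{k_1}=u$, and put $A=[u]\cap\{r_v>t\}$. If $j<k<n$ and $x_k=u$, then $B_n\cap\{\tau_{B_n}>k+t\}\subset[x_0^k]\cap T^{-k}A$. By \eqref{eq:dist}, this set has measure at most $K\mu[x_0^k]\mu_{[u]}(A)$. On the other hand,
\[
\mu([v]\cap\{r_v>t\})\ge\mu\big([x_j^{k_1}]\cap T^{-(k_1-j)}A\big)\ge K^{-1}\mu[x_j^{k_1}]\,\mu_{[u]}(A).
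\]
Since $\mu[x_0^k]\to0$, it suffices to take $k$ large.
\end{proof}

\section{Proofs of results from Section \ref{sec:main}}\label{app:main}

\subsection{An approximate renewal equation}

We work with a general $B\in\FF_\ell$, as this will be needed for two-sided cylinders. Keep the notation $A_i,Q,\eps$. Assume $q=P(Q)>0$, and write $\vartheta=q/\eps$. Let $\tau:B\to\{0,1,2,\dots\}$ be measurable, with
\[
\tau\le\Sigma_\ell\qquad\text{and}\qquad p'_k:=p_k-P(Q\cap\{\tau=k\})\ge0\quad\text{for all }k\ge1.
\]
Let $H$ be the value of a compound Poisson process with L\'evy measure $(p'_k)$ at an independent exponential time of rate $q$. Let $W$ have the law of $\tau$ under $P_Q$. Let $\widetilde H$ have the law $P_B(r_B\in\cdot\,,Q^c)+\vartheta\law(W+H)$. Auxiliary variables in a sum are always taken independent. For a cylinder and $\tau=\tau_B$, these are the variables of Definition \ref{def:model}.

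Write $T_B=T^{r_B}$, and recall that $T_B$ preserves $P_B$. Let $\pi$ be the image of $P_Q$ under $T_B$. Define
\[
\lambda(b)=E\min(1,R/b)\quad(b>0),\qquad\lambda(0)=1 .
\]
This function is continuous and non-increasing, equals $1$ on $[0,1]$, and tends to $0$ at infinity. Fix $b>0$ and $g\ge1$, and set $f(u)=\min(1,\max(u,0)/b)$. The error terms are
\begin{align*}
\Delta_1&=\int\min\Big(1,\frac{\eps}{\lambda(\Sigma_\ell-\tau)}\Big)\dd P_B,\qquad
\Delta_2=\sum_{0<i<\ell}\int_{A_i}\big(f(\Sigma_i)+f(\Sigma_i\circ F^\ell)\big)\dd P_B,\\
\Delta&=\frac{\eps}{\lambda(b)}+g\lambda(b)+\psi(g)+\ell\eps+\Delta_1+\Delta_2,\\
\chi&=\sum_{k\ge1}\ \sup_{A\subset B}\big|P_B(Q^c,\ r_B=k,\ T_B\in A)-P_B(Q^c,\ r_B=k)\,P_B(A)\big|.
\end{align*}

\begin{prop}\label{prop:key}
Let $Z:B\to\RR$ be measurable, and let $\widehat Z$ have the law of $Z$ under $\pi$. Then, with $C$ depending only on $K$,
\begin{align}
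\Kol\big(\law_P(r_B+Z\circ T_B),\ H+\widehat Z\big)&\le C\Delta/\vartheta,\label{eq:keyhit}\\
\Kol\big(\law_{P_Q}(r_B+Z\circ T_B),\ W+H+\widehat Z\big)&\le C\Delta/\vartheta.\label{eq:keyret}
\end{align}
\end{prop}

\begin{proof}
We may assume $\eps\le\lambda(b)$, since otherwise $\Delta>1$. We will use that $|f(u)-f(u-z)|\le f(z)$ for $z\ge0$, and that $f$ is subadditive on $\RR_+$. In particular $Ef(\Sigma_g)\le g\lambda(b)$.

On $[v]$ define
\[
N=\min\{j\ge0:F^j\in B\},\qquad Y=\Sigma_N+Z\circ F^N,\qquad Y'=R+Y\circ F=r_B+Z\circ T_B .
\]
Then $Y=Y'$ outside $B$, and $Y=Z$ on $B$. As $F$ preserves $P$, every bounded measurable $h$ satisfies
\begin{equation}\label{eq:identity}
E\big[h(Y\circ F)-h(R+Y\circ F)\big]=\int_B\big(h(Z)-h(Y')\big)\,\dd P .
\end{equation}

\emph{Step 1: anti-concentration.}
With $h=\one_{(-\infty,u]}$, \eqref{eq:identity} gives $P(u-R<Y\circ F\le u)\le\eps$. By the lower bound in \eqref{eq:QB},
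\begin{equation}\label{eq:apriori}
\sum_kp_k\,P(u-k<Y\le u)\le K\eps\qquad(u\in\RR).
\end{equation}
Let $z>0$ and integrate over $u\in[t,t+2z]$. If $Y\in[t,t+z]$, the set of such $u$ with $u-k<Y\le u$ has length at least $\min(k,z)$. Since $\sum_kp_k\min(k,z)=z\lambda(z)$, we obtain
\begin{equation}\label{eq:anti}
P(t\le Y\le t+z)\le2K\eps/\lambda(z)\qquad(t\in\RR,\ z\ge0).
\end{equation}
The case $z=0$ follows from the case $z=1$.

Put $G(t)=Ef(t-Y)$. This is the distribution function of $Y$ plus an independent uniform variable on $[0,b]$. Hence also
\begin{equation}\label{eq:antiG}
0\le G(t)-G(t-z)\le2K\eps/\lambda(z).
\end{equation}
We now evaluate both sides of \eqref{eq:identity} for $h=f(t-\cdot)$. All errors are uniform in $t$.

\emph{Step 2: the left-hand side.}
Let $\kappa=b^{-1}\one_{[0,b]}$ and
\[
h_k(y)=f(t-y)-f(t-k-y)=\int\kappa(t-u)\one_{\{u-k<y\le u\}}\,\dd u .
\]
The left-hand side is $Eh_R(Y\circ F)$. We have $0\le h_k\le f(k)$. Replacing $y$ by $y+z$ replaces $\kappa(t-u)$ by $\kappa(t-z-u)$ in the integral, and $\|\kappa(\cdot-z)-\kappa\|_{L^1}=2f(z)$. So \eqref{eq:apriori} gives
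\begin{equation}\label{eq:hk}
\sum_kp_kEh_k(Y)\le K\eps,\qquad\sum_kp_kE|h_k(Y+z)-h_k(Y)|\le2K\eps f(z)\quad(z\ge0).
\end{equation}
Outside $\{N<g\}$, which has probability at most $g\eps$, we have $Y=\Sigma_g+Y\circ F^g$. Splitting according to the value of $\Sigma_g$ and using \eqref{eq:QB} and \eqref{eq:hk},
\[
\sum_kp_kE|h_k(Y)-h_k(Y\circ F^g)|\le g\eps\lambda(b)+2K^2\eps\,Ef(\Sigma_g)\le C\eps g\lambda(b).
\]
By \eqref{eq:QB} again, $E|h_R(Y\circ F)-h_R(Y\circ F^{g+1})|\le C\eps g\lambda(b)$. By the definition of $\psi$ and \eqref{eq:hk}, $Eh_R(Y\circ F^{g+1})$ differs from $\sum_kp_kEh_k(Y)$ by at most $K\eps\psi(g)$. Therefore
\begin{equation}\label{eq:left}
Eh_R(Y\circ F)=\sum_kp_k\big(G(t)-G(t-k)\big)+O(\eps\Delta).
\end{equation}

\emph{Step 3: the right-hand side.}
Put $A_0=B$. Then $\one_Q=\one_{A_0}-\sum_{0<i<\ell}\one_{A_i}$ and $\sum_{0\le i<\ell}\one_{A_i}\le2\one_B$. On $Q$ we have $Y'=\Sigma_\ell+Y\circ F^\ell$. For $0\le i<\ell$ and all $u$,
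\[
|f(u-Y\circ F^\ell)-f(u-Y\circ F^{\ell+i+g})|\le\one_{\{N<\ell+g\}}\circ F^\ell+f(\Sigma_i\circ F^\ell)+f(\Sigma_g\circ F^{\ell+i}).
\]
Integrate the right-hand side over $A_i$ and sum over $i$. Since $B\in\FF_\ell$ and $A_i\in\FF_{\ell+i}$, \eqref{eq:QB} bounds the result by
\[
2K(\ell+g)\eps^2+\eps\Delta_2+2K\eps g\lambda(b)=O(\eps\Delta).
\]
By the definition of $\psi$,
\[
\Big|\int_{A_i}f(t-\Sigma_\ell-Y\circ F^{\ell+i+g})\,\dd P-\int_{A_i}G(t-\Sigma_\ell)\,\dd P\Big|\le\psi(g)P(A_i).
\]
Thus $\int_Qf(t-Y')\,\dd P=\int_QG(t-\Sigma_\ell)\,\dd P+O(\eps\Delta)$. By \eqref{eq:antiG}, replacing $\Sigma_\ell$ by $\tau$ costs at most $2K\eps\Delta_1$. So
\begin{equation}\label{eq:restart}
\int_Qf(t-Y')\,\dd P=\int_QG(t-\tau)\,\dd P+O(\eps\Delta).
\end{equation}
On $A_i$ with $i>0$ we have $Y'=\Sigma_i+Z\circ T_B$. Replacing $Y'$ by $Z\circ T_B$ on $B\setminus Q$ therefore costs at most $\eps\Delta_2$. Since $T_B$ preserves $P_B$,
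\[
\int_Bf(t-Z)\,\dd P-\int_{B\setminus Q}f(t-Z\circ T_B)\,\dd P=\int_Qf(t-Z\circ T_B)\,\dd P=q\,\EE f(t-\widehat Z).
\]
So the right-hand side of \eqref{eq:identity} equals
\begin{equation}\label{eq:right}
q\,\EE f(t-\widehat Z)-\int_QG(t-\tau)\,\dd P+O(\eps\Delta).
\end{equation}

\emph{Step 4: contraction.}
Equating \eqref{eq:left} and \eqref{eq:right} gives
\[
qG(t)+\sum_{k\ge1}p'_k\big(G(t)-G(t-k)\big)=q\,\EE f(t-\widehat Z)+O(\eps\Delta).
\]
Let $p'=\sum_kp'_k$. With probability $q/(q+p')$ the variable $H$ is $0$, and with probability $p'_k/(q+p')$ it is $k$ plus an independent copy of $H$. Hence $G_0(t)=\EE f(t-H-\widehat Z)$ solves the same equation with no error term. As $p'_k\ge0$, subtraction gives
\[
(q+p')\|G-G_0\|_\infty\le p'\|G-G_0\|_\infty+C\eps\Delta ,
\]
that is, $\|G-G_0\|_\infty\le C\Delta/\vartheta$.

\emph{Step 5: removing the smoothing.}
Any real random variable $U$ satisfies $\EE f(t-U)\le\PP(U\le t)\le\EE f(t+b-U)$. It follows that
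\[
\Kol(U,U')\le\sup_t|\EE f(t-U)-\EE f(t-U')|+\sup_t\PP(t\le U\le t+b).
\]
With $U=Y$, Step 4 and \eqref{eq:anti} give $\Kol(Y,H+\widehat Z)\le C\Delta/\vartheta$. As $P(Y\ne Y')\le\eps$, this proves \eqref{eq:keyhit}. The independent sum $U=W+Y$ also satisfies \eqref{eq:anti}, so \eqref{eq:restart} gives $\Kol(W+Y,\law_{P_Q}Y')\le C\Delta/\vartheta$. Adding an independent variable does not increase $\Kol$, and \eqref{eq:keyret} follows.
\end{proof}

A suitable choice of $Z$ now gives the whole process.

\begin{cor}\label{cor:process}
We have $\sup_A|\pi(A)-P_B(A)|\le\chi/\vartheta$ and, for all $d\ge1$,
\[
\Kol_d\big(\law_P\rr_B,\DRPP(H,\widetilde H)\big)+\Kol_d\big(\law_{P_B}\rr_B,\RPP(\widetilde H)\big)\le Cd\,(\Delta+\chi)/\vartheta .
\]
\end{cor}

\begin{proof}
The first claim follows from $\vartheta\pi(A)=P_B(A)-P_B(Q^c,\ T_B\in A)$.

Let $e_d$ be the second of the two distances, with $e_0=0$. Given $t\in\RR^d$, put $r_B^{(0)}=0$ and
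\begin{equation}\label{eq:Z}
Z=\max_{1\le i\le d}\big(r_B^{(i-1)}-t_i\big),\quad\text{so that}\quad\{r_B^{(i)}\le t_i\ \forall i\le d\}=\{r_B+Z\circ T_B\le0\}.
\end{equation}
Let $Z^\circ$ have the law of $Z$ under $P_B$. Let $Z^*$ be defined by the same formula from $\RPP(\widetilde H)$. Then $\Kol(Z^\circ,Z^*)\le e_{d-1}$ and $\Kol(\widehat Z,Z^\circ)\le\chi/\vartheta$. Using the definition of $\chi$ on $B\setminus Q$ and \eqref{eq:keyret} on $Q$, we get
\[
\big|P_B(r_B+Z\circ T_B\le0)-\PP(\widetilde H+Z^\circ\le0)\big|\le C\Delta+2\chi .
\]
The corresponding probability for $\RPP(\widetilde H)$ is $\PP(\widetilde H+Z^*\le0)$. Hence $e_d\le e_{d-1}+C\Delta+2\chi$. In the same way, \eqref{eq:keyhit} bounds the first distance by $(C\Delta+\chi)/\vartheta+e_{d-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:cyl}, we may apply Corollary \ref{cor:process} with $\tau=\tau_B$, and $\vartheta=\theta_B\ge1/C$. Choose $b$ with $\lambda(b)=\sqrt{\eps/g}$. Then $\eps/\lambda(b)=g\lambda(b)=\sqrt{g\eps}$, and $\ell\eps\le C\sqrt\eps$. It remains to bound $\Delta_1$, $\Delta_2$ and $\chi$.

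\emph{The term $\Delta_1$.} If $\ell=1$, then $\Delta_1=\eps$. Otherwise let $\tau'$ be the second largest of $R_0,\dots,R_{\ell-1}$, counted with multiplicity, and put $\bar p(k)=P(R\ge k)$. Since $\Sigma_\ell-\tau\le\ell\tau'$, we have $\lambda(\Sigma_\ell-\tau)\ge\bar p(\tau')/\ell$. If $\bar p(\tau')\le y$, then $\bar p(R_j)\le y$ for two indices $j<\ell$. Moreover $P(\bar p(R)\le y)\le y$. So \eqref{eq:box}, with $I$ consisting of these two indices and $\ell-1$, gives
\[
P\big(B\cap\{\bar p(\tau')\le y\}\big)\le C\ell^2\rho^\ell y^2 .
\]
Therefore
\[
\Delta_1\le\ell\int_B\frac{\dd P}{\bar p(\tau')}\le\ell\int_0^\infty\min\big(\eps,\,C\ell^2\rho^\ell z^{-2}\big)\,\dd z\le C\ell^2\rho^{\ell/2}\sqrt\eps\le C\sqrt\eps .
\]

\emph{The term $\Delta_2$.} On $B\cap F^{-i}B$, the excursions $\xi_0,\dots,\xi_{i-1}$ are prescribed, and so are $\xi_\ell,\dots,\xi_{\ell+i-2}$. Use \eqref{eq:QB} to split off $F^{-i}B$ from the first block, or $B$ from the second. Then apply \eqref{eq:box} and sum over the possible values of $\xi_j$. This gives
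\[
\int_{B\cap F^{-i}B}f(R_j)\,\dd P\le C\eps\rho^i\lambda(b)\qquad\text{for }0\le j<i\text{ and for }\ell\le j<\ell+i.
\]
By subadditivity of $f$, $\Delta_2\le C\sum_ii\rho^i\lambda(b)\le C\sqrt\eps$.

\emph{The term $\chi$.} Let $B=[w]$ and $k<n$. The set $B\cap\{r_B=k\}$ is determined by the first $n+k$ letters and is contained in $[w_0^{k-1}w]$. So it is empty or equal to this cylinder. By \eqref{eq:dist},
\[
\chi\le(1-\theta_B)\min(1,e^{\omega_n}-1)\le2(1-\theta_B)\,\omega_n .
\]
Since $\eps=\mu(B)/\mu[v]$, the bound follows. For a Markov measure, take $g=1$. \qed

\subsection{Proofs of Corollary \ref{cor:all} and Proposition \ref{prop:sharp}}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Take $g=\lceil\mu(B_n)^{-1/2}\rceil$ in Theorem \ref{thm:main}. The first two error terms tend to $0$ uniformly, by Lemmas \ref{lem:basic} and \ref{lem:cyl}. So does the third if $\omega_n\to0$. At a non-periodic point, the third tends to $0$ by Lemma \ref{lem:short} and $\omega_n\le2\omega_1$. This proves the result for $m=P$.

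For general $m$, consider any sequence of cylinders $B\subset[v]$ with lengths tending to infinity, and any sequence of vectors $t\in\RR^d$. Let $A=\{r_B^{(i)}\le t_i\ \forall i\le d\}\subset\Omega$. We must show that $m(A)-P(A)\to0$.

Take $Z$ as in \eqref{eq:Z} and extend $Y'=r_B+Z\circ T_B$ to $\Omega$, so that $A=\{Y'\le0\}$. Outside $T^{-1}B$ we have $Y'=1+Y'\circ T$. Hence
\[
A\triangle T^{-1}A\subset T^{-1}B\cup\{0<Y'\le1\}.
\]
Also $Y'=j+Y\circ T^j$ on $\{r_v=j\}$. By invariance and \eqref{eq:anti}, $\mu(r_v=j,\ 0<Y'\le1)\le2K\mu(B)$ for each $j$. As $r_v<\infty$ almost everywhere, $\int_{A\triangle T^{-1}A}|u|\,\dd\mu\to0$ for every $u\in L^1(\mu)$. Every weak-$*$ limit point of $\one_A$ in $L^\infty(\mu)$ is therefore $T$-invariant, hence constant. This gives $m(A)-P(A)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $L_j=2^{j^2-1}$ for $j\ge1$. Consider the renewal chain which moves from $k\ge1$ to $k-1$, and from $0$ to $L_j-1$ with probability $2^{-j}$. Normalize $\mu[0]=1$. For $j\ge2$, the set $B=\{R_0=L_j,\ R_1=L_{j+1}\}$ is a cylinder with
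\[
\mu(B)=\eps=2^{-2j-1},\qquad\theta_B=1,\qquad W_B=L_{j+1}.
\]
On $B$ we have $r_B\ge L_j+L_{j+1}$. The probability that $H_B$ consists of exactly $i$ jumps, all at most $L_{j-1}$, is $\eps(1-2^{1-j})^i$. Since $2^jL_{j-1}\le L_j$, summing over $0\le i<2^j$ gives
\[
\PP(\widetilde H_B<L_j+L_{j+1})=\PP(H_B<L_j)\ge2^j\eps\,(1-2^{1-j})^{2^j}\ge2^{-j-5}\ge\sqrt\eps/32 .\qedhere
\]
\end{proof}

\section{Proofs of results from Section \ref{sec:conv}}\label{app:conv}

Write $v=x_0$, $H_n=H_{B_n}$ and $W_n=W_{B_n}$. By Lemmas \ref{lem:cyl}(iv) and \ref{lem:short}, $\theta_{B_n}\to\theta>0$. We will use the elementary bound
\begin{equation}\label{eq:tail}
\mu([v]\cap\{r_v>t\})\le\frac{\Psi(s)}{1-e^{-st}}\qquad(s,t>0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Suppose first that $x$ has a recurrent letter and that $\Psi(c_n)/\mu(B_n)$ is bounded. Fix $y>0$. Lemma \ref{lem:recletter}, and \eqref{eq:tail} with $s=c_n$ and $t=y/c_n$, show that $\mu_{B_n}(c_n\tau_n>2y)\to0$. As $\theta>0$, we obtain in this case
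\begin{equation}\label{eq:nodelay}
c_n\tau_n\Rightarrow0\ \text{ under }\mu_{B_n},\qquad c_nW_n\Rightarrow0 .
\end{equation}

Now let $x$ be arbitrary. By Corollary \ref{cor:all} and Lemma \ref{lem:short}, (a) holds if and only if $c_nH_n$ and $c_n(W_n+H_n)$ have finite limits in law. The Laplace transform of a finite non-negative variable is positive and tends to $1$ at $0$. Taking quotients of Laplace transforms, (a) is therefore equivalent to the convergence of $c_nH_n$ and $c_nW_n$ to finite limits. By \eqref{eq:LT} and the continuity theorem, this is equivalent to (b) with $c_nW_n$ in place of $c_n\tau_n$.

The two versions of (b) agree. If $x$ is non-periodic, then $\mu_{B_n}$ and $\mu_{Q_{B_n}}$ are at total variation distance $1-\theta_{B_n}\to0$. If $x$ is periodic, then \eqref{eq:Phi} implies \eqref{eq:nodelay}.

Under (b), formula \eqref{eq:LT} and Lemma \ref{lem:short} give $c_nH_n\Rightarrow J$ and $c_n\widetilde H_{B_n}\Rightarrow\widetilde J$. Corollary \ref{cor:all} then gives the convergence of the processes.

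Finally let $x$ have a recurrent letter. Condition \eqref{eq:Phi} implies \eqref{eq:nodelay}. So does convergence under $m$ to a finite limit, because $\Psi(c_n)/\mu(B_n)\le1/\EE e^{-c_nH_n}$ by \eqref{eq:LT}. This proves the remaining claims. Each step applies unchanged along a subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $\zeta_n(t)=\mu(B_n)a(t)$ and $t_n=\zeta_n^{-1}$. Slow variation gives $t_n(y)/t_n(y')\to0$ for $0<y<y'$. So for any variables $U_n\ge0$ and any $0<y_1<y<y_2$,
\begin{equation}\label{eq:sandwich}
\PP(\zeta_n(U_n)\le y_1)-o(1)\le\EE e^{-U_n/t_n(y)}\le\PP(\zeta_n(U_n)\le y_2)+o(1).
\end{equation}
By \eqref{eq:karamata}, $\Psi(1/t_n(y))/\mu(B_n)\to1/y$. Hence \eqref{eq:tail} gives
\[
\limsup_n\frac{\mu([v]\cap\{r_v>t_n(y)\})}{\mu(B_n)}\le\frac2y .
\]
By Lemma \ref{lem:cyl}(ii), $\zeta_n(\tau_n)$ is therefore tight under $\mu_{B_n}$. If $x$ has a recurrent letter, it tends to $0$ by Lemma \ref{lem:recletter}, since $k+t_n(y)\le t_n(2y)$ for large $n$.

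Assume (c). Then $\zeta_n(W_n)\Rightarrow W$, because either $\theta_{B_n}\to1$, or $x$ is periodic and $W=0$. By \eqref{eq:sandwich} and \eqref{eq:LT}, at every continuity point $y>0$ of the law of $W$,
\[
\EE e^{-H_n/t_n(y)}\to\Big(\frac1{\theta y}+\PP(W\le y)\Big)^{-1}.
\]
The limit tends to $1$ as $y\to\infty$. By \eqref{eq:sandwich} again, $\zeta_n(H_n)\Rightarrow J$.

For fixed $k$ and $y$, slow variation gives $\sup_{t\le t_n(y)}(\zeta_n(kt)-\zeta_n(t))\to0$. Thus
\[
\zeta_n(U_{n,1}+\dots+U_{n,k})-\max_i\zeta_n(U_{n,i})\to0\quad\text{in probability}
\]
whenever the $\zeta_n(U_{n,i})$ are tight. Together with Lemma \ref{lem:short}, this gives $\zeta_n(\widetilde H_{B_n})\Rightarrow\widetilde J_1$, and then the stated limits for the approximating renewal processes. Corollary \ref{cor:all} transfers them to $\rr_{B_n}$. In particular (a) and (b) hold.

Conversely, each of the laws of $J$ and $\widetilde J_1$ determines that of $W$. So under (a) or (b), the argument above applied along subsequences shows that the tight sequence $\zeta_n(\tau_n)$ has only one limit point in law.
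\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:linear} and Remark \ref{rem:RV} show that (a) implies (b), and (b) clearly implies (c).

Assume (c). Let $x$ have prime period $p$, scaling $(c_n)$ and hitting limit $J$. Since $r_{B_n}\to\infty$ in $m$-probability, $c_n\to0$. By Theorem \ref{thm:linear}, \eqref{eq:Phi} holds with $\Phi(s)=\theta(1/\EE e^{-sJ}-1)$. This function is continuous and strictly increasing, and $\Phi(0)=0$. By monotonicity, the convergence is locally uniform on $[0,\infty)$.

Let $\beta=1-\theta\in(0,1)$. By Lemma \ref{lem:short}, $\Psi(c_{n+p}s)/\mu(B_n)\to\beta\Phi(s)$. So $c_{n+p}\le c_n$ for large $n$, and every limit point $c$ of $c_{n+p}/c_n$ satisfies $\Phi(cs)=\beta\Phi(s)$ for all $s$. Hence $c_{n+p}/c_n$ converges to some $c\in(0,1)$. Every small $s$ can thus be written as $s=c_{kp}s'$ with $s'\in[c/2,1]$, where $k\to\infty$ as $s\to0$. Local uniform convergence gives
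\[
\Psi(cs)/\Psi(s)\to\beta\qquad\text{as }s\to0.
\]
By iteration and monotonicity, $\log\Psi(s)/\log s\to\alpha:=\log\beta/\log c>0$. By \eqref{eq:uv}, $\alpha$ does not depend on $x$. Since $\Psi(s)\ge\mu[v](1-e^{-s})$, we have $\alpha\le1$.

The numbers $c>0$ for which $\Psi(cs)/\Psi(s)\to c^\alpha$ form a multiplicative group, which by \eqref{eq:uv} does not depend on the letter. It contains $\exp\big((S_p\phi(x)-pP_G(\phi))/\alpha\big)$ for every periodic $x$, so it is dense. As $\Psi$ is monotone, the group is all of $(0,\infty)$. Thus $\Psi$ is regularly varying of index $\alpha$ at $0$, which is (a).
\end{proof}

\section{Proof of Theorem \ref{thm:laws}}\label{app:laws}

The function $\Phi(s)/\theta-1+\EE e^{-sW}$ is the pointwise limit of
\[
\mu(Q_{B_n})^{-1}\sum_k(1-e^{-c_nsk})\,\Lambda_{B_n}\{k\},
\]
and it tends to $0$ as $s\to0$. It is therefore the Laplace exponent $\Phi_\sigma$ of a subordinator $\sigma$ \cite[XIII.7]{Fel71}. By \eqref{eq:J}, $\EE e^{-sJ}=(1+\Phi_\sigma(s))^{-1}=\EE e^{-s\sigma(\mathcal E)}$.

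For the converse, call a \emph{label} a pair $(\Pi,\nu)$ of measures with rational masses, supported on finite sets of positive rationals, where $\nu$ is a probability. There are countably many labels. Consider a tree with root $0$, in which each vertex has one child for each label. List the vertices other than the root as $z_1,z_2,\dots$, with parents before children, and let $(\Pi_j,\nu_j)$ be the label of $z_j$. Add a ladder of states $1,2,\dots$, with arrows $k\to k-1$.

For a vertex $z$ of depth $h\ge0$ and an integer $k>h$, let $e(z,k)$ be the following excursion of length $k$. It follows the tree from $0$ to $z$, and then runs through the ladder states $k-h-1,\dots,1$.

Let $M_j=1+\Pi_j(\RR_+)$. Choose $\eps_j>0$ with
\[
\sum_j\eps_jM_j\le\tfrac12,\qquad\sum_{i>j}\eps_iM_i\le\eps_j/j .
\]
At stage $j$, give weight $\eps_j\nu_j\{y\}$ to $e(z_j,L_jy)$ and weight $\eps_j\Pi_j\{y\}$ to $e(0,L_jy)$, for all $y$ in the respective supports. The integer $L_j$ is chosen inductively so that:
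\begin{itemize}
\item all these numbers $L_jy$ are integers, larger than $1/\eps_j$ and than the depth of $z_j$;
\item $\eps_jL_j/j$ is larger than $1$ and than all lengths used at earlier stages.
\end{itemize}
Weights from different stages are added, and the remaining mass goes to the loop $e(0,1)$.

Concatenating independent excursions with this law gives a Markov chain. Indeed, a vertex of the tree determines the path since the last visit to $0$, and a ladder state determines the path until the next one. On the states it visits, the chain is irreducible, aperiodic and recurrent. It is null recurrent, since each stage adds at least $1$ to the mean return time. Its invariant measure, normalized by $\mu[0]=1$, is that of a Markovian potential \cite[Appendix A.3]{BT25}.

The loop and the stages before $j$ contribute at most $s\eps_j/j$ to $\Psi_0(s/L_j)$. The later stages contribute at most $\eps_j/j$. Hence
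\begin{equation}\label{eq:stage}
\Big|\frac{\Psi_0(s/L_j)}{\eps_j}-\int(1-e^{-sy})\,(\Pi_j+\nu_j)(\dd y)\Big|\le\frac{1+s}j .
\end{equation}
Let $B$ be the cylinder of the path in the tree from $0$ to $z_j$. Only stage $j$ and later stages give weight to $B$. So $\eps_j\le\mu(B)\le(1+1/j)\eps_j$, and the law of $\tau_B/L_j=r_0/L_j$ under $\mu_B$ is within $1/j$ of $\nu_j$ in total variation.

Now fix $\sigma$ and $\nu$. Choose labels $(\Pi^k,\nu^k)$ such that $\nu^k\to\nu$ weakly and $\int(1-e^{-sy})\,\Pi^k(\dd y)\to\Phi_\sigma(s)$ for all $s$. This is possible by truncating and discretizing the L\'evy measure, a drift $\gamma$ being approximated by $\gamma k\,\delta_{1/k}$. Let $x$ be the infinite branch of the tree with these labels, say $x_k=z_{j_k}$, and put $c_{k+1}=1/L_{j_k}$. Since $j_k\to\infty$, \eqref{eq:stage} shows that Theorem \ref{thm:linear}(b) holds with $\law W=\nu$ and $\Phi(s)=\Phi_\sigma(s)+1-\EE e^{-sW}$. By \eqref{eq:J}, $J$ has the law of $\sigma(\mathcal E)$. \qed

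\section{Proofs of results from Section \ref{sec:all}}\label{app:all}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Put $v=x_0$. For the hitting process it suffices to consider $m=P$. Indeed, \cite[Theorem 1]{Zwe07} states that, for an ergodic system, convergence in law of random elements $U_n$ under one probability $m\ll\mu$ implies convergence under all of them, provided the distance from $U_n\circ T$ to $U_n$ tends to $0$ in measure. Here each term of $c_n\rr_{\overline B_n}$ changes by $c_n$ under $T$, outside $T^{-1}\overline B_n$.

\emph{Periodic points.}
Write $\overline B_n=T^nC_n$, where $C_n$ is the one-sided cylinder of the word $x_{-n}^n$. Along each residue class of $n$ modulo the period, the $C_n$ shrink to one periodic point, with extremal index $\theta$. By \eqref{eq:uv}, Theorem \ref{thm:linear} applies to them with the same $\Phi$. The return processes of $C_n$ and $\overline B_n$ have the same law. Their hitting times differ by $n$, outside a set of $P$-measure at most $n\mu(C_n)/\mu[v]$. By \eqref{eq:box}, $\mu(C_n)$ decays exponentially. Moreover $c_n/\mu(C_n)$ is bounded, since $\Psi(s)\ge\mu[v](1-e^{-s})$. So $n\mu(C_n)\to0$ and $nc_n\to0$, and the result follows.

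\emph{Non-periodic points.}
The map $F$ is now invertible, and the excursions are indexed by $\mathbb Z$. The set $\overline B_n$ constrains the excursions with indices $-\ell^-,\dots,\ell^+-1$, for some $\ell^\pm\ge1$. Put $\ell=\ell^-+\ell^+$ and $B=F^{-\ell^-}\overline B_n$. Then
\[
B=\{\xi_j\in D_j\ \forall\,0\le j<\ell\}=B^-\cap F^{-\ell^-}B^+,\qquad B^\pm\in\FF_{\ell^\pm},
\]
where $D_j$ is a singleton for $0<j<\ell-1$. On $B^\pm$ we have $\Sigma_{\ell^\pm}\ge n$. As in Lemma \ref{lem:cyl}(i), it follows that $P(B^\pm)\to0$, and that $\ell\le C\log(2/\eps)$ for $\eps=P(B)$.

We first show that $\vartheta=P_B(Q)\to1$. For $0<i<\ell$, split off either copy of $B$ from $B\cap F^{-i}B$ by \eqref{eq:QB}. Then \eqref{eq:box} gives
\[
P_B(F^{-i}B)\le C\rho^i\min\big(P(\xi_0\in D_0),\,P(\xi_0\in D_{\ell-1})\big).
\]
Suppose $v$ occurs only finitely often in the past or in the future of $x$. Then the minimum tends to $0$, because the least length of an excursion in $D_0$, respectively in $D_{\ell-1}$, tends to infinity. Otherwise $\ell^\pm\to\infty$. As $x$ is non-periodic, $B\cap F^{-i}B$ is then empty for each fixed $i$ and all large $n$. In both cases $\vartheta\to1$.

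Next, for $j<\ell^-$ and $z>0$, \eqref{eq:QB} and \eqref{eq:box} give
\[
\int_B\min(1,R_j/z)\,\dd P\le C\rho^{\ell^-}P(B^+)\,\lambda(z).
\]
For $\ell^-\le j<\ell$ the same bound holds with the signs exchanged. Summing over $j$,
\begin{equation}\label{eq:twosmall}
\int_B\min(1,\Sigma_\ell/z)\,\dd P\le\eta_n\lambda(z)\quad\text{for all }z>0,\qquad\eta_n=C\big(P(B^-)+P(B^+)\big)\to0 .
\end{equation}

Apply Corollary \ref{cor:process} with $\tau=0$, $g=\lceil\eps^{-1/2}\rceil$ and $\lambda(b)=\sqrt{\eps/g}$. We have $\Delta_2+\chi\le3(1-\vartheta)\to0$. Given $M>1$, for large $n$ choose $z$ with $\lambda(z)=M\eps$. Separating the cases $\Sigma_\ell<z$ and $\Sigma_\ell\ge z$, \eqref{eq:twosmall} gives $\Delta_1\le1/M+M\eta_n$. Hence $\Delta\to0$. Since $\EE e^{-sH}=(1+\Psi(s)/\mu(Q))^{-1}$, the process $c_n\rr_B$ has the claimed limit under $P$ and under $P_B$.

It remains to pass from $B$ to $\overline B_n$. The map $F^{\ell^-}$ preserves $P$ and sends $P_B$ to $P_{\overline B_n}$. On $[v]$,
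\[
r^{(i)}_{\overline B_n}\circ F^{\ell^-}=r_B^{(i)}+\Sigma_{\ell^-}\circ T_B^i-\Sigma_{\ell^-}.
\]
By \eqref{eq:Phi} and the inequality $\min(1,u)\le2(1-e^{-u})$, the ratio $\lambda(1/c_n)/\eps$ is bounded. So $c_n\Sigma_{\ell^-}\to0$ in $P_B$-probability, by \eqref{eq:twosmall}. The same holds in $P$-probability, because $E\min(1,c_n\Sigma_\ell)\le\ell\lambda(1/c_n)\to0$.

Under $P_B$, the law of $T_B^i$ is $P_B$. Under $P$, it is asymptotic to $P_B$ in total variation. To see this for $i=1$, take $A\subset B$ and $Z=(t+1)\one_{B\setminus A}$ in \eqref{eq:keyhit}, evaluate the distribution functions at $t$, and let $t\to\infty$. This gives $|P(T_B\in A)-\pi(A)|\le C\Delta/\vartheta$, and $\pi$ is asymptotic to $P_B$ by Corollary \ref{cor:process}. The case $i>1$ follows from the invariance of $P_B$. Both correction terms, multiplied by $c_n$, therefore tend to $0$ in probability.

The last assertion of the theorem follows from \eqref{eq:karamata}, as in Remark \ref{rem:RV}.
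\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
All non-zero transition probabilities are powers of $2$, and so are the masses $\mu[k]=\mu([0]\cap\{r_0>k\})$. Hence $\mu(B_n)=2^{-k_n}$ with integers $k_n\to\infty$. Moreover
\[
2^k\Psi_0(4^{-k}s)=\sum_{j>-k}2^{-j}\big(1-e^{-4^{j-1}s}\big)\to\Phi(s),
\]
where $\Phi$ is finite and $\Phi(0+)=0$. Together with \eqref{eq:uv}, this gives \eqref{eq:Phi} at every point. Every point contains the letter $0$ infinitely often, so Theorem \ref{thm:linear}(b) holds with $W=0$.

If $(a_n)$ were regularly varying, we would have $\Phi(s)=\Phi(1)s^\alpha$ for some $0<\alpha\le1$. This contradicts the uniqueness of the L\'evy--Khintchine representation, since the L\'evy measure of $\Phi$ has atoms.
\end{proof}

\end{document}
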